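\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{openA}{Open Question A}
\newtheorem*{openB}{Open Question B}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\dd}{\,\mathsf{d}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Reverse Faber--Krahn inequality for $\delta'$-interactions]
{A reverse Faber--Krahn inequality for attractive $\delta'$-interactions
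supported on convex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_1^\omega(\Sigma)$ be the lowest eigenvalue of the Schr\"odinger
operator with a $\delta'$-interaction of strength $\omega>0$ supported on the
boundary $\Sigma$ of a bounded domain. We prove that, for every $\omega$, the
disc is the unique maximizer of $\lambda_1^\omega$ among convex planar domains
of given area. This settles the convex case of a problem posed by Lotoreichik.
Among all domains of given area the statement is false. In dimensions
$n\ge 3$ we obtain a sharp bound for arbitrary Lipschitz domains in terms of
the mean square of the support function. The planar result rests on a nonlocal
version of Gage's isoperimetric inequality, valid for all mixtures of Gaussian
kernels.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\dR^n$, $n\ge2$, be a bounded Lipschitz domain with boundary
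$\Sigma$, and let $\omega>0$. The subject of this paper is the operator
$-\Delta-\omega\delta'(\cdot-\Sigma)$, defined in $L^2(\dR^n)$ by the
quadratic form
\begin{equation}\label{form}
 \fra^\Sigma_\omega[u]:=\int_{\dR^n\setminus\Sigma}|\nabla u|^2\dd x
 -\omega\int_\Sigma|[u]_\Sigma|^2\dd S,
 \qquad u\in H^1(\Omega)\oplus H^1(\dR^n\setminus\overline\Omega).
\end{equation}
Here $[u]_\Sigma$ is the inner trace of $u$ minus the outer one. The bottom of
the spectrum is denoted by $\lambda_1^\omega(\Sigma)$.

Jex and Lotoreichik \cite{JL} found that for many non-closed curves a
$\delta'$-interaction binds only above a critical strength, and they asked how
this strength depends on the shape. A closed curve, by contrast, binds at every
strength \cite[Thm.~4.4]{BEL}. The corresponding question is then which shape
binds least. Lotoreichik \cite{L} proved that the circle maximizes
$\lambda_1^\omega$ among contours of given length. In \cite[Sec.~6]{L} he left
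open whether this remains true when the enclosed \emph{area} is fixed. Since
the eigenvalue of a circle increases with its radius, the area version is the
stronger one. It is the $\delta'$-counterpart of Bareket's problem \cite{Ba}
for the Robin Laplacian.

Our first main result answers the question for convex curves, at all couplings
and without any smoothness assumption. It is proved in
Subsection~\ref{ssec:convex}.

\begin{thmA}
Let $\Omega\subset\dR^2$ be a bounded convex domain and let $B$ be a disc with
$|B|=|\Omega|$. Then
\[
 \lambda_1^\omega(\p\Omega)\le\lambda_1^\omega(\p B)
 \qquad\text{for all }\omega>0,
\]
and the inequality is strict unless $\Omega$ is a disc.
\end{thmA}

Some geometric hypothesis is necessary: Proposition~\ref{prop:shell} shows
that an annulus of the same area can have a larger eigenvalue than the disc.
We do not decide the case of a single non-convex contour; see
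Section~\ref{sec:open}.

The second main result concerns higher dimensions, where the method of
parallel coordinates used in \cite{L} is not available. It involves no
assumption on convexity or topology and is proved in
Subsection~\ref{ssec:higher}.

\begin{thmB}
Let $\Omega\subset\dR^n$, $n\ge3$, be a bounded Lipschitz domain with outer
unit normal $\nu$. Suppose that for some $x_0\in\dR^n$ and $R>0$
\[
 \frac1{|\Sigma|}\int_\Sigma\big((x-x_0)\cdot\nu\big)^2\dd S\le R^2 .
\]
Then $\lambda_1^\omega(\Sigma)\le\lambda_1^\omega(\p B_R)$ for all $\omega>0$,
and the inequality is strict unless $\Omega$ is a ball of radius $R$.
\end{thmB}

Thus the ball is optimal among all domains that it contains. It is also
optimal at fixed volume among ellipsoids and among convex bodies circumscribed
about a ball; see Example~\ref{ex}.

Both theorems come from inequalities for the \emph{nonlocal perimeter}
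\[
 \cP_k(\Omega):=\int_\Omega\int_{\dR^n\setminus\Omega}k(|x-y|)\dd y\dd x .
\]
The planar one is of independent interest.

\begin{thmC}
Let $\Omega$ and $B$ be as in Theorem A. Let
$k(r)=\int_{(0,\infty)}e^{-\tau r^2}\dd\mu(\tau)$ with a non-zero positive
measure $\mu$ such that $\cP_k(B)<\infty$. Then
\[
 \frac{\cP_k(\Omega)}{|\p\Omega|}\le\frac{\cP_k(B)}{|\p B|},
\]
and the inequality is strict unless $\Omega$ is a disc.
\end{thmC}

The admissible kernels include the heat kernel, the Yukawa kernel and the
kernels of fractional perimeters. In the limit of a concentrated kernel,
Theorem C becomes Gage's inequality \cite{G}
\begin{equation}\label{gage}
 \int_{\Sigma}\varkappa^2\dd S\ge\frac{\pi|\Sigma|}{|\Omega|}
\end{equation}
for the curvature $\varkappa$ of a convex curve; see Remark~\ref{rem:gage}.

The proofs use a trial function with constant jump, whose energy is a nonlocal
perimeter. The bathtub principle on spheres centred on $\Sigma$, combined with
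a scaling identity, gives a differential inequality for the covariogram of
$\Omega$. This is a nonlocal substitute for the combination of Minkowski's
formula with the Cauchy--Schwarz inequality used by Gage \cite{G} and Reilly
\cite{R}. For $n\ge3$ Jensen's inequality completes the argument. For $n=2$
the required concavity fails. We compensate for this by a sharpened Bonnesen
inequality, and we borrow from \cite{G} the choice of the origin.

Optimization problems for singular interactions have been studied mostly under
a length constraint; see \cite{EHL,L,L2}. For the Robin Laplacian, Freitas and
Krej\v{c}i\v{r}\'{i}k \cite{FK} disproved the unrestricted form of Bareket's
conjecture by means of spherical shells, and Proposition~\ref{prop:shell}
follows their idea. On the geometric side, Frank and Ivanisvili \cite{FI}
proved that the disc maximizes the fractional perimeter among all planar sets
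of given perimeter, and \cite{3D} does the same in $\dR^3$. Within the class
of convex sets, Theorem C and the isoperimetric inequality imply the
inequality of \cite{FI}.

Section~\ref{sec:prelim} collects the geometric preliminaries, and
Section~\ref{sec:def} relates the operator to a nonlocal perimeter. The main
results are proved in Section~\ref{sec:main}. Section~\ref{sec:open} contains
remarks and two open questions. An inequality for a Bessel function is
verified in Appendix~\ref{app}.

\subsection*{Notations}
$B_R$ is the open ball of radius $R$ centred at the origin, and $\sigma$ is
the uniform probability measure on $\dS^{n-1}$. We write
$\av{f}:=|\Sigma|^{-1}\int_\Sigma f\dd S$ and $p(x):=x\cdot\nu(x)$, so that
$\av{p}=n|\Omega|/|\Sigma|$. The modified Bessel functions are denoted by
$I_m$ and $K_m$.

\section{Preliminaries}\label{sec:prelim}

In Subsection~\ref{ssec:cov} we express nonlocal perimeters through the
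covariogram and derive two identities for it. Subsection~\ref{ssec:curves} is
devoted to the distribution of $p$ on a convex curve. Two model functions of
one variable are introduced in Subsection~\ref{ssec:model}.

\subsection{The covariogram}\label{ssec:cov}
For a bounded Lipschitz domain $\Omega\subset\dR^n$ we put
\[
 g(r):=\int_{\dS^{n-1}}|\Omega\cap(\Omega+re)|\dd\sigma(e),\qquad
 \Psi_\Omega(s):=\frac{|\Omega|-g(2s)}{|\Sigma|}.
\]
These functions are Lipschitz on $[0,\infty)$ and constant for large
arguments, and $\Psi_\Omega(0)=0$. In polar coordinates
\begin{equation}\label{polar}
 \frac{\cP_k(\Omega)}{|\Sigma|}
 =2^n|\dS^{n-1}|\int_0^\infty k(2s)\Psi_\Omega(s)s^{n-1}\dd s .
\end{equation}
For $x\in\Sigma$ and $r>0$ let $E_{x,r}:=\{e\in\dS^{n-1}\colon x-re\in\Omega\}$.

\begin{lem}\label{lem:id}
For almost every $r>0$
\begin{align}
 \int_\Sigma\int_{E_{x,r}}\nu(x)\cdot e\dd\sigma(e)\dd S(x)&=-g'(r),
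 \label{id1}\\
 2\int_\Sigma p(x)\,\sigma(E_{x,r})\dd S(x)&=ng(r)-rg'(r).\label{id2}
\end{align}
\end{lem}

\begin{proof}
Let $\chi\in C_0^\infty(0,\infty)$ and write $r=|x-y|$. The divergence theorem
in $x$ gives
\begin{align*}
 \int_\Sigma\int_\Omega\chi(r)\,\nu(x)\cdot\frac{x-y}{r}\dd y\dd S(x)
 &=\iint_{\Omega\times\Omega}\Big(\chi'(r)+\frac{n-1}r\chi(r)\Big)\dd x\dd y,\\
 \int_\Sigma\int_\Omega\chi(r)\,p(x)\dd y\dd S(x)
 &=\iint_{\Omega\times\Omega}\Big(n\chi(r)+\frac r2\chi'(r)\Big)\dd x\dd y .
\end{align*}
In the second line we symmetrized in $x$ and $y$, which replaces $x\cdot(x-y)$
by $r^2/2$. Pass to polar coordinates in $x-y$ and integrate by parts. After
division by $|\dS^{n-1}|$ the right-hand sides become
\[
 -\int_0^\infty\chi g'r^{n-1}\dd r\qquad\text{and}\qquad
 \frac12\int_0^\infty\chi\,(ng-rg')r^{n-1}\dd r .
\]
Since $\chi$ is arbitrary, both identities follow.
\end{proof}

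\subsection{On convex curves in $\dR^2$}\label{ssec:curves}
The following lemma is a variant of Bonnesen's inequalities; see \cite{O} for
a survey of those.

\begin{lem}\label{lem:bon}
Let $\Omega=-\Omega\subset\dR^2$ be bounded and convex, with area $A$ and
perimeter $L$. Let $a<b$ be the minimum and the maximum of its support
function. Then
\[
 Lc-A-\pi c^2\ge4(c-a)(b-c)\qquad\text{for all }c\in[a,b].
\]
\end{lem}

\begin{proof}
The support function $\eta(\theta)$ is Lipschitz and $\pi$-periodic, with
$L=2\int_0^\pi\eta$ and $A=\int_0^\pi(\eta^2-\eta'^2)$. Hence $w:=\eta-c$
satisfies
\[
 \int_0^\pi(w'^2-w^2)\dd\theta=Lc-A-\pi c^2 .
\]
On an interval of length $\vartheta<\pi$ with prescribed boundary values $X$
and $Y$, the integral of $w'^2-w^2$ is minimized by the solution of $w''+w=0$.
The minimum equals $((X^2+Y^2)\cos\vartheta-2XY)/\sin\vartheta$.

A minimum point and a maximum point of $\eta$ divide a period into two
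intervals, of lengths $\vartheta$ and $\pi-\vartheta$. On both, the boundary
values are $X=a-c$ and $Y=b-c$. The two minima add up to
$4(c-a)(b-c)/\sin\vartheta$, which proves the claim.
\end{proof}

\begin{dfn}
A convex non-decreasing function $G\in C^1([0,\infty))$ is called
\emph{admissible} if
\begin{equation}\label{adm}
 G'(t_2)\le G'(t_1)\Big(1+\frac4\pi\cdot\frac{t_2-t_1}{t_1}\Big)
 \qquad\text{for all }0<t_1<t_2 .
\end{equation}
\end{dfn}

If $G$ is admissible, then so is $t\mapsto G(vt)$ for every $v>0$. For
$G(t)=t^2$ the next proposition is the key lemma of \cite{G}. We need it for
functions that are not concave in $t^2$.

\begin{prop}\label{prop:gage}
Let $\Omega\subset\dR^2$ be a bounded convex domain of area $\pi$. The origin
can be chosen in $\Omega$ in such a way that $\av{G(p)}\le G(1)$ for all
admissible $G$.
\end{prop}

\begin{proof}
\emph{Step 1.} Suppose first that $\Omega=-\Omega$, and let $a,b$ be the
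extreme values of the support function. If $a=b$, then $p\equiv1$ and there is
nothing to prove. Otherwise $a<1<b$, because $|\Omega|=\pi$. Put
\[
 \alpha:=1-a,\qquad\beta:=b-1,\qquad |\Sigma|=:2\pi(1+\eps),
\]
and
\[
 m_-:=\frac{G(1)-G(a)}\alpha,\qquad m_+:=\frac{G(b)-G(1)}\beta .
\]
Lemma~\ref{lem:bon} with $c=a$ and with $c=1$ gives
\begin{equation}\label{two}
 a\eps\ge\frac{\alpha^2}2,\qquad\eps\ge\frac{2\alpha\beta}\pi .
\end{equation}

Averaging \eqref{adm} over $t_2\in(1,b)$, we get for $t\in(a,1)$
\[
 G'(t)\ge m_+\,\frac{t}{\frac2\pi(1+b)-(\frac4\pi-1)t}.
\]
The right-hand side is convex in $t$. Averaging over $t\in(a,1)$ and using
Jensen's inequality, we obtain
\begin{equation}\label{slopes}
 m_+\le m_-\Big(1+\frac4\pi\cdot\frac{b-a}{1+a}\Big).
\end{equation}

\emph{Step 2.} We have $a\le p\le b$ and $\av{p}=1/(1+\eps)$. In particular
$\alpha-a\eps\ge0$. Since $G$ lies below its chord over $[a,b]$,
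\[
 (1+\eps)\big(\av{G(p)}-G(1)\big)
 \le\frac{(\alpha-a\eps)\beta m_+-(\beta+b\eps)\alpha m_-}{b-a}.
\]
By \eqref{slopes} and the identity $a\beta+b\alpha=b-a$, the right-hand side
is at most
\[
 m_-\Big(\frac{4\beta(\alpha-a\eps)}{\pi(1+a)}-\eps\Big).
\]
The first inequality in \eqref{two} gives $\alpha-a\eps\le\alpha(1+a)/2$. So
the bracket is at most $2\alpha\beta/\pi-\eps$, which is non-positive by the
second one. This proves the claim for symmetric $\Omega$.

\emph{Step 3.} For general $\Omega$ we argue as in \cite{G}. There is a chord
that bisects the area and whose endpoints lie on two parallel supporting
lines. Indeed, if $\Omega$ is smooth and strictly convex, consider the chord
joining the points with normals $e$ and $-e$. The difference of the areas on
its two sides changes sign as $e$ turns by $\pi$. The general case follows by
approximation.

Place the origin at the midpoint of this chord. Each half of $\Omega$,
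together with its reflection in the origin, forms a symmetric convex domain
$\Omega_j$, $j=1,2$, of area $\pi$. By Step 2,
\[
 \int_\Sigma\big(G(p)-G(1)\big)\dd S
 =\frac12\sum_{j=1}^2\int_{\p\Omega_j}\big(G(p)-G(1)\big)\dd S\le0 .\qedhere
\]
\end{proof}

\subsection{Two model functions}\label{ssec:model}
With $e_1$ the first coordinate of $e$, define
\[
 F(t):=\int_{\dS^{n-1}}|e_1-t|\dd\sigma(e),\qquad t\in\dR .
\]
This function is even and convex. Its second derivative is twice the density
of $e_1$, that is, a multiple of $(1-t^2)^{(n-3)/2}$ on $(-1,1)$ and zero
elsewhere.

If $n\ge3$, then $F'$ is concave on $[0,\infty)$ and $F'(0)=0$. Hence
\begin{equation}\label{conc}
 t\mapsto F(\sqrt t)\quad\text{is increasing and concave for }n\ge3 .
\end{equation}

For $n=2$ this concavity fails, and we work with the Gaussian average
\[
 H(t):=\int_0^\infty e^{-s^2/2}F(st)\dd s,\qquad t\ge0 .
\]
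Integration by parts gives
\begin{equation}\label{Hprime}
 H'(t)=\frac2\pi\int_0^1\frac{e^{-x^2/(2t^2)}}{\sqrt{1-x^2}}\dd x
 =e^{-y}I_0(y),\qquad y=\frac1{4t^2}.
\end{equation}
Thus $H'$ increases from $0$ to $1$. The following lemma is proved in
Appendix~\ref{app}.

\begin{lem}\label{lem:H}
The function $H$ is admissible.
\end{lem}

\section{Definition of the operator and a trial function}\label{sec:def}

The form \eqref{form} is closed, densely defined and semibounded
\cite[Prop.~3.1]{BEL}. The associated self-adjoint operator has essential
spectrum $[0,\infty)$, and $\lambda_1^\omega(\Sigma)$ is a negative eigenvalue
\cite[Thms.~4.2 and 4.4]{BEL}. In this section we estimate it by a nonlocal
perimeter and show that the estimate is exact for balls.

For $\kappa>0$ let
\begin{equation}\label{yuk}
 Y_\kappa(r):=\int_0^\infty(4\pi t)^{-n/2}e^{-\kappa^2t-r^2/(4t)}\dd t
\end{equation}
be the kernel of $(-\Delta+\kappa^2)^{-1}$, and put
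\[
 u_\Omega:=1_\Omega-\kappa^2(-\Delta+\kappa^2)^{-1}1_\Omega,\qquad
 q_\kappa(\Omega):=\frac{\kappa^4\cP_{Y_\kappa}(\Omega)}{|\Sigma|}.
\]
The function $u_\Omega$ lies in the form domain, and $[u_\Omega]_\Sigma=1$.
Let
\[
 \fre[u,w]:=\int(\nabla u\cdot\nabla w+\kappa^2uw)\dd x,
\]
where the gradients are taken away from the interfaces. By construction
\begin{equation}\label{orth}
 \fre[u_\Omega,w]=0\qquad\text{for all }w\in H^1(\dR^n).
\end{equation}
For bounded Lipschitz domains $\Omega\subset\Omega'$ it follows that
\begin{equation}\label{bil}
 \fre[u_\Omega,u_{\Omega'}]=\kappa^2\int_{\Omega'}u_\Omega\dd x
 =\kappa^4\int_\Omega\int_{\dR^n\setminus\Omega'}Y_\kappa(|x-y|)\dd y\dd x .
\end{equation}
The case $\Omega'=\Omega$ gives
\begin{equation}\label{trial}
 \fra_\omega^\Sigma[u_\Omega]+\kappa^2\|u_\Omega\|^2
 =|\Sigma|\big(q_\kappa(\Omega)-\omega\big).
\end{equation}

For a ball, solving the radial equation for $u_{B_R}$ and using the large
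argument expansions of $I_m$ and $K_m$, one finds
\begin{equation}\label{ball}
 q_\kappa(B_R)=\kappa^2R\,I_{n/2}(\kappa R)K_{n/2}(\kappa R)
 =\frac\kappa2-\frac{n^2-1}{16\kappa R^2}+O(\kappa^{-3}),
 \qquad\kappa\to\infty .
\end{equation}
As a function of $\kappa$ this is continuous and tends to $0$ as $\kappa\to0$.
So it takes every positive value.

\begin{prop}\label{prop:red}
Let $\kappa>0$ satisfy $q_\kappa(B_R)=\omega$. Then
$\lambda_1^\omega(\p B_R)=-\kappa^2$. Moreover, if
$q_\kappa(\Omega)<q_\kappa(B_R)$, then
$\lambda_1^\omega(\Sigma)<\lambda_1^\omega(\p B_R)$.
\end{prop}

\begin{proof}
Let $\Omega$ be a ball or a spherical shell centred at the origin. Given $u$
in the form domain, define
\begin{equation}\label{rad}
 \tilde u(x):=\pm\Big(\int_{\dS^{n-1}}\big|u(|x|e)\big|^2\dd\sigma(e)\Big)^{1/2},
\end{equation}
with the plus sign in $\Omega$ and the minus sign outside. This operation
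preserves the $L^2$-norm and does not increase the Dirichlet integral. By the
triangle inequality it does not decrease the $L^2$-norm of the jump. Hence
radial trial functions suffice.

For $\Omega=B_R$ a real radial function has the form $fu_{B_R}+w$ with
$f\in\dR$ and $w\in H^1(\dR^n)$. By \eqref{orth} and \eqref{trial}, the form
$\fra_\omega^{\p B_R}+\kappa^2\|\cdot\|^2$ takes the value $\fre[w,w]$ on it.
So this form is non-negative and vanishes at $u_{B_R}$, which is the first
claim. The second follows from \eqref{trial} and the min-max principle.
\end{proof}

\section{Optimality of the ball}\label{sec:main}

We now compare $\Psi_\Omega$ with the same function for a ball. By scaling it
is enough to consider the unit ball.

\subsection{An auxiliary lemma}

\begin{lem}\label{lem:ode}
Let $\Omega\subset\dR^n$ be a bounded Lipschitz domain and let
$D:=\Psi_\Omega-\Psi_{B_1}$. For any position of the origin and almost every
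$s>0$,
\[
 (1-s^2)D'(s)+nsD(s)\le\av{F(sp)}-F(s).
\]
\end{lem}

\begin{proof}
For a measurable set $E\subset\dS^{n-1}$, a unit vector $\nu$ and $t\in\dR$ we
have
\[
 2\int_E(\nu\cdot e-t)\dd\sigma
 \le2\int_{\dS^{n-1}}(\nu\cdot e-t)_+\dd\sigma=F(t)-t,
\]
with equality for $E=\{e\colon\nu\cdot e>t\}$. Apply this with $E=E_{x,r}$,
$r=2s$ and $t=sp(x)$, and integrate over $\Sigma$. By Lemma~\ref{lem:id} and
$\int_\Sigma p\dd S=n|\Omega|$,
\[
 -2g'(r)+s\big(n|\Omega|-ng(r)+rg'(r)\big)\le\int_\Sigma F(sp)\dd S .
\]
Since $|\Sigma|\Psi_\Omega'(s)=-2g'(r)$, this reads
\[
 (1-s^2)\Psi_\Omega'+ns\Psi_\Omega\le\av{F(sp)} .
\]
For $\Omega=B_1$ we have $p\equiv1$ and $E_{x,2s}=\{e\colon\nu\cdot e>s\}$, so
equality holds. Subtracting the two relations proves the lemma.
\end{proof}

\subsection{Convex curves}\label{ssec:convex}

\begin{proof}[Proof of Theorem C]
We may assume that $B=B_1$ and that $\Omega$ is not a disc. By \eqref{polar}
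it suffices to prove
\begin{equation}\label{goal}
 \int_0^\infty se^{-\tau s^2}D(s)\dd s<0\qquad\text{for every }\tau>0 .
\end{equation}

\emph{Step 1.} Choose the origin as in Proposition~\ref{prop:gage}, and put
\[
 \Xi(v):=\av{H(vp)}-H(v),\qquad v>0 .
\]
By Lemma~\ref{lem:H} and Proposition~\ref{prop:gage} we have $\Xi\le0$. As
$v\to\infty$, formula \eqref{Hprime} gives $\Xi(v)/v\to\av p-1$. This limit
equals $2\pi/|\Sigma|-1$ and is negative by the isoperimetric inequality.
Hence $\Xi(v)<0$ for all large $v$.

\emph{Step 2.} Consider the positive weight
\[
 W(s):=\frac12\int_0^1\xi\,e^{-\tau(1-\xi)}e^{-\tau\xi s^2}\dd\xi .
\]
It is $O(s^{-4})$ at infinity, and
\[
 4sW-(1-s^2)W'
 =s\int_0^1\frac{\p}{\p\xi}\Big(\xi^2e^{-\tau+\tau\xi(1-s^2)}\Big)\dd\xi
 =se^{-\tau s^2}.
\]
Multiply the inequality of Lemma~\ref{lem:ode}, with $n=2$, by $W$ and
integrate by parts. There are no boundary terms, because $D$ is bounded and
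$D(0)=0$. With $v_\xi:=(2\tau\xi)^{-1/2}$ we obtain
\begin{align*}
 \int_0^\infty se^{-\tau s^2}D(s)\dd s
 &\le\int_0^\infty W(s)\big(\av{F(sp)}-F(s)\big)\dd s\\
 &=\frac12\int_0^1\xi\,e^{-\tau(1-\xi)}\,v_\xi\,\Xi(v_\xi)\dd\xi .
\end{align*}
The last integral is negative by Step 1, since $v_\xi\to\infty$ as $\xi\to0$.
This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem A]
By \eqref{yuk} the kernel $Y_\kappa$ is a mixture of Gaussians. If $\Omega$ is
not a disc, Theorem C gives $q_\kappa(\Omega)<q_\kappa(B)$ for all $\kappa>0$.
It remains to apply Proposition~\ref{prop:red}.
\end{proof}

\subsection{Higher dimensions}\label{ssec:higher}

\begin{proof}[Proof of Theorem B]
We may assume that $x_0=0$ and $R=1$, so that $\av{p^2}\le1$. By \eqref{conc}
and Jensen's inequality, $\av{F(sp)}\le F(s)$. Lemma~\ref{lem:ode} then shows
that $(1-s^2)^{-n/2}D(s)$ is non-increasing on $[0,1)$. Hence $D\le0$ on this
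interval. For $s\ge1$,
\[
 \Psi_\Omega(s)\le\frac{|\Omega|}{|\Sigma|}=\frac{\av p}n\le\frac1n
 =\Psi_{B_1}(s).
\]
Thus $D\le0$ everywhere.

Suppose that $D$ vanishes on $[1,\infty)$. Then $n|\Omega|=|\Sigma|$, and
$g(r)=0$ for $r\ge2$. The first relation and the isoperimetric inequality give
$|\Omega|\ge|B_1|$. The second means that $\Omega$ has diameter at most $2$,
so $|\Omega|\le|B_1|$ by the isodiametric inequality. We are therefore in the
equality case of the isoperimetric inequality, and $\Omega$ is a unit ball.

In all other cases \eqref{polar} gives $q_\kappa(\Omega)<q_\kappa(B_1)$, and
Proposition~\ref{prop:red} applies.
\end{proof}

\begin{example}\label{ex}
{\rm The hypothesis of Theorem B holds in the following cases.

(i) $\Omega\subset B_R$. Indeed, $|p|\le R$.

(ii) $\Omega$ is a convex body circumscribed about a ball, for instance a
simplex or a cube, and $|\Omega|=|B_R|$. Here $p$ is almost everywhere equal
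to the inradius, which is at most $R$.

(iii) $\Omega$ is an ellipsoid and $|\Omega|=|B_R|$. Let $R=1$ and
$\Omega=TB_1$, with $T$ symmetric, positive and of determinant one. Put
$\ell(e):=|T^{-1}e|$. Then
$\av{p^2}=\int\ell^{-1}\dd\sigma\big/\int\ell\dd\sigma$. Since
$\int\ell^{-n}\dd\sigma=|\Omega|/|B_1|=1$, Jensen's inequality gives
$\int\ell^{-1}\dd\sigma\le1\le\int\ell\dd\sigma$.}
\end{example}

\subsection{Spherical shells}
The ball is not optimal among all domains of given volume.

\begin{prop}\label{prop:shell}
Let $n\ge2$ and $R<R_1<R_2$, and let $\Omega=B_{R_2}\setminus\overline{B_{R_1}}$.
Then $\lambda_1^\omega(\p\Omega)>\lambda_1^\omega(\p B_R)$ for all
sufficiently large $\omega$. This applies, in particular, when
$R_2^n-R_1^n=R^n$.
\end{prop}

\begin{proof}
Let $q_\kappa(B_R)=\omega$. Then $\kappa\to\infty$ as $\omega\to\infty$. By
\eqref{rad} it suffices to consider real radial functions. These have the form
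\[
 u=f_1u_{B_{R_1}}+f_2u_{B_{R_2}}+w,\qquad f_j\in\dR,\quad w\in H^1(\dR^n).
\]
By \eqref{orth} and \eqref{bil},
\[
 \fra^{\p\Omega}_\omega[u]+\kappa^2\|u\|^2
 \ge\sum_{j=1}^2|\p B_{R_j}|\big(q_\kappa(B_{R_j})-\omega\big)f_j^2
 +2f_1f_2\,\fre[u_{B_{R_1}},u_{B_{R_2}}].
\]
By \eqref{ball} the diagonal coefficients are at least $c/\kappa$ for some
$c>0$ and all large $\kappa$. The off-diagonal coefficient is exponentially
small by \eqref{bil}. So the quadratic form in $(f_1,f_2)$ is positive
definite for large $\omega$. It remains so if $\kappa$ is slightly decreased
with $\omega$ fixed. Hence
$\lambda_1^\omega(\p\Omega)>-\kappa^2=\lambda_1^\omega(\p B_R)$.
\end{proof}

\section{Remarks and open questions}\label{sec:open}

\begin{remark}
For the non-closed curves of \cite{JL}, the natural analogue of these
inequalities fails even at fixed length. Take the curve with polar equation
$\varphi=\varphi(r)$, $0<r<1$, where $\varphi'=0$ for $r<\epsilon$ and
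$\varphi'=r^{-2}\sqrt{1-r^2}$ for $r>\epsilon$. Its length is
$\epsilon+\log(1/\epsilon)$. By \cite[Thm.~A]{JL} it carries no bound state
for $\omega=1/(2\pi)$. By \cite[Sec.~4.2]{JL} a segment of the same length
does carry one, as soon as this length exceeds $\pi^2$. So the segment is not
the shape that binds least.
\end{remark}

\begin{remark}\label{rem:gage}
For a smooth planar domain,
\[
 \Psi_\Omega(s)=\frac2\pi s-\frac1{3\pi}\av{\varkappa^2}s^3+o(s^3),
 \qquad s\to0 .
\]
Letting $\tau\to\infty$ in \eqref{goal} therefore yields \eqref{gage}. As
noted in \cite{G}, inequality \eqref{gage} fails for dumbbells with a long
thin neck. Hence Theorem C does not extend to all simply connected domains,
and trial functions with constant jump cannot settle the following question.
\end{remark}

\begin{openA}
Does Theorem A hold for all simply connected Lipschitz domains in the plane?
\end{openA}

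In dimensions $n\ge3$, the hypothesis of Theorem B with $|B_R|=|\Omega|$ is
violated by very long cylinders. The convex case is thus only partly covered.

\begin{openB}
Does the ball maximize $\lambda_1^\omega$ among all convex bodies of given
volume in $\dR^n$, $n\ge3$?
\end{openB}

\appendix
\section{Proof of Lemma~\ref{lem:H}}\label{app}

Put $h:=\sqrt{\pi/2}\,H'$ and $\gamma(t):=h(t)/t$. By \eqref{Hprime}, with
$y=1/(4t^2)$,
\[
 \gamma=\sqrt{2\pi y}\,e^{-y}I_0(y),\qquad
 h'=2y\sqrt{2\pi y}\,e^{-y}\big(I_0(y)-I_1(y)\big),
\]
and $\gamma(0+)=1$. We have to show that
\begin{equation}\label{P}
 h(t)\le h(t_1)+\frac4\pi\gamma(t_1)(t-t_1)\qquad\text{for }0<t_1<t .
\end{equation}
We use the following values, which are accurate to within $10^{-5}$. They
follow from the power series of $I_0$ and $I_1$, or from
\cite[Table~9.8]{AS}.
\[
\begin{array}{c|ccc}
 y&t&\gamma&h'\\\hline
 6&0.20412&1.02327&1.07616\\
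 4&0.25000&1.03775&1.13304\\
 3.2&0.27951&1.05046&1.18493\\
 2.6&0.31009&1.06669&1.24553\\
 2&0.35355&1.09363&1.32209\\
 1.4&0.42258&1.13612&1.36654\\
 1.3&0.43853&1.14441&1.36078\\
 1.2&0.45644&1.15267&1.34784\\
 1.1&0.47673&1.16054&1.32586\\
 1&0.50000&1.16749&1.29266\\
 0.9&0.52705&1.17274&1.24579
\end{array}
\]

\emph{Step 1: the shape of $h$.} The ratio $\varrho:=I_1/I_0\in(0,1)$
satisfies $\varrho'=1-\varrho^2-\varrho/y$, and $h'/\gamma=2y(1-\varrho)$. A
direct computation gives
\[
 \frac{\mathsf d}{\mathsf dy}\log h'=\frac{N(y)}{2y(1-\varrho)},\qquad
 N(y):=2-(4y-1)(1-\varrho).
\]
Clearly $N>0$ for $y\le3/4$. At any zero of $N$, the equation for $\varrho$
yields
\[
 N'=-\frac3{y(4y-1)}<0 .
\]
So $N$ has at most one zero. By the table $N(1.4)>0>N(2)$, so there is exactly
one, $y_*\in(1.4,2)$. Let $t_*$ be the corresponding value of $t$. Then $h$ is
convex on $(0,t_*)$ and concave on $(t_*,\infty)$.

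The function $t^2\gamma'=th'-h$ vanishes at $0$ and has derivative $th''$.
Since $\gamma\to0$ at infinity, there is $t_\gamma>t_*$ such that $\gamma$
increases on $(0,t_\gamma)$ and decreases afterwards. At $y=1.4$ we have
$h'>\gamma$, so $\gamma$ is still increasing there. Using $N(y_*)=0$ we get
\[
 \max h'=\gamma(t_*)\frac{4y_*}{4y_*-1}<1.1362\cdot\frac{5.6}{4.6}<1.384 .
\]

\emph{Step 2: large $t_1$.} Let $\tau_0:=0$, and let $\tau_1<\dots<\tau_5$ be
the values of $t$ for $y=6,\,4,\,3.2,\,2.6,\,2$. If $t_1\ge t_\gamma$, then
$h'\le h'(t_1)\le\gamma(t_1)$ on $[t_1,\infty)$. If
$\tau_5\le t_1\le t_\gamma$, then $\frac4\pi\gamma(t_1)>1.392>\max h'$. In
both cases \eqref{P} follows.

\emph{Step 3: small $t_1$.} Define
\[
 \Theta(\lambda):=\sup_{t\ge t_*}\big(h(t)-\lambda t\big).
\]
This function is convex, and $\Theta(h'(t))=t(\gamma(t)-h'(t))$ for $t>t_*$.
Linear interpolation between the last five rows of the table therefore bounds
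$\Theta$ from above. We obtain
\[
\begin{array}{c|ccccc}
 j&1&2&3&4&5\\\hline
 \lambda_j&1.27&1.30&1.32&1.337&1.358\\
 h(\tau_j)-\lambda_j\tau_j>&-0.0504&-0.0656&-0.0754&-0.0839&-0.0935\\
 \Theta(\lambda_j)<&-0.0509&-0.0661&-0.0759&-0.0840&-0.0936
\end{array}
\]
The first table also shows that
$h'(\tau_j)<\lambda_j<\frac4\pi\gamma(\tau_{j-1})$ for each $j$.

Let $t_1\in(\tau_{j-1},\tau_j]$. The function $h(t)-\lambda_jt$ decreases on
$(0,\tau_j]$. Hence, for $t\ge t_*$,
\[
 h(t)-\lambda_jt\le\Theta(\lambda_j)<h(\tau_j)-\lambda_j\tau_j
 \le h(t_1)-\lambda_jt_1 .
\]
Since $h$ is convex on $[t_1,t_*]$, the inequality
$h(t)-\lambda_jt\le h(t_1)-\lambda_jt_1$ holds on this interval as well.
Finally, $\lambda_j<\frac4\pi\gamma(t_1)$, and \eqref{P} follows. \qed

\end{document}
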